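\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sharpP}{\#\mathrm{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lyapunov sums of origamis are hard to compute]{Lyapunov sums and Teichm\"uller curves of origamis are hard to compute}
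\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a weighted graph an origami of polynomial size whose $\SL(2,\ZZ)$-orbit can be described completely. For suitable weights, the sum of its Lyapunov exponents counts the Hamiltonian paths of a given graph. For other weights, the genus, the cusps or the orbifold points of its Teichm\"uller curve count proper $3$-colourings. Hence each of these invariants of an origami is $\sharpP$-hard to compute. We also show that deciding whether two origamis lie in the same orbit, or whether two coverings of the sphere with four branch points are topologically equivalent, is at least as hard as graph isomorphism.
\end{abstract}
\maketitle

\section{Introduction}\label{s.intro}

An \emph{origami}, or square-tiled surface, is a finite connected covering of the torus $\RR^2/\ZZ^2$ branched at most over the origin. It is given by two permutations of its $N$ squares, which record the horizontal and the vertical gluings. The group $\SL(2,\ZZ)$ permutes the origamis with $N$ squares, and each orbit defines an arithmetic \emph{Teichm\"uller curve} in moduli space. The basic invariants of this curve are its genus, its numbers of cusps and of orbifold points, and the sum
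$$L(Z)=\lambda_1+\dots+\lambda_g$$
of the non-negative Lyapunov exponents of the Hodge bundle. Here $Z$ is any origami in the orbit and $g$ is the genus of $Z$.

P.~Hubert, H.~Masur, T.~Schmidt and A.~Zorich~\cite{HMSZ} posed the problem of classifying the orbits of origamis and describing their Teichm\"uller curves. In the stratum $\mathcal H(2)$, the orbits were classified by P.~Hubert and S.~Leli\`evre~\cite{HL} and C.~McMullen~\cite{Mc}, and the topology of the curves is given by explicit formulas after the works of M.~Bainbridge~\cite{Bai} and R.~Mukamel~\cite{Mu}. The sum $L(Z)$ depends only on the connected component of the stratum in many cases of low genus~\cite{Bai,CM}, and it has a closed form for square-tiled cyclic covers~\cite{EKZ2}.

For a general origami, one has the algorithm of G.~Schmith\"usen~\cite{Sc} for the Veech group, and the formula of A.~Eskin, M.~Kontsevich and A.~Zorich~\cite{EKZ1} for the rational number $L(Z)$. Both run through the whole orbit, whose size is not bounded by any polynomial in $N$. On the other hand, the invariants above can be written with polynomially many digits. This raises the algorithmic form of the problem: can they be obtained from the two permutations by a procedure that works in all strata and takes polynomial time?

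We show that the answer is negative unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{t.A}
Let origamis be given by their pairs of permutations.
\begin{enumerate}
\item[i)] Computing $L(Z)$ is $\sharpP$-hard.
\item[ii)] Computing any one of the genus, the number of cusps and the number of orbifold points of the Teichm\"uller curve of $Z$ is $\sharpP$-hard. Deciding whether the projective Veech group of $Z$ has torsion is $\mathrm{NP}$-hard.
\item[iii)] Graph isomorphism reduces in polynomial time to deciding whether two origamis, in the same stratum and with the same number of squares, lie in the same $\SL(2,\ZZ)$-orbit. It also reduces to computing the size of an orbit.
\end{enumerate}
\end{theorem}

By~\cite{EKZ1}, part i) applies equally to $\pi^2$ times the area Siegel--Veech constant. The proof also gives an unconditional statement: origamis in one stratum with $N$ squares can have distinct Lyapunov sums that differ by less than $\exp(-cN^{1/4}\log N)$ (Corollary~\ref{c.close}). Part iii) carries over to Hurwitz's classification of branched coverings of the sphere, already for four branch points (Corollary~\ref{c.Hurwitz}). That classification is one of the steps in deciding the equivalence of Thurston maps~\cite{SY}.

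Theorem~\ref{t.A} gives lower bounds, and we do not determine the exact complexity of these problems. In particular, we do not know whether orbit equivalence is $\mathrm{NP}$-hard. Graph isomorphism can be solved in quasipolynomial time~\cite{Bab}, so iii) is weaker evidence of difficulty than i) and ii). The genus of our origamis is unbounded, so the theorem says nothing about a fixed stratum.

The closest earlier hardness results known to us concern $3$-manifolds. M.~Lackenby~\cite{La} reduced graph isomorphism to their homeomorphism problem, and G.~Kuperberg and E.~Samperton~\cite{KS} used mapping class group actions to prove $\sharpP$-completeness of counting homomorphisms from their fundamental groups to a finite non-abelian simple group.

Our construction starts from a device of S.~Diaz, R.~Donagi and D.~Harbater~\cite{DDH}: add a moving fourth point to the three branch points of a Belyi map. M.~M\"oller~\cite{Mo} and J.~Ellenberg and D.~McReynolds~\cite{EM} applied it to origamis. As shown in~\cite{EM}, it yields origamis on which the level two congruence group permutes a set of vertices in any prescribed transitive way. We let these vertices be the edges of a complete graph, and we take a cyclic covering whose local monodromies are the weights of the edges. In order to make isomorphisms descend we use ramification indices, as in~\cite{MW}.

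There are exponentially many such cyclic coverings. The main point is that, when the degree is a large enough prime, they all lie in one orbit. The orbit is then a bundle of affine spaces over the set of relabellings of the graph. Its orbifold points and narrow cusps come from automorphisms of the graph, and its horizontal cylinders come from Hamiltonian cycles.

Section~\ref{s.graphs} constructs the action of the modular group and determines its orbits. In Section~\ref{s.origamis} we turn these orbits into orbits of origamis and compute their invariants. Section~\ref{s.proof} chooses the weights and proves Theorem~\ref{t.A}. Appendix~\ref{a.A} checks that the origamis can be written down in polynomial time.

\medskip
\noindent\textbf{Notation.} We write $\Gamma=\PSL(2,\ZZ)$, and $\Gamma_2$ for its principal congruence subgroup of level two. Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=TS .$$
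Then $\Gamma=\langle S\rangle*\langle R\rangle\cong\ZZ/2*\ZZ/3$ and $T=RS$. All groups act on the left.

\medskip
\noindent\textbf{Background.} We refer to~\cite{Zo} for translation surfaces. By the Teichm\"uller curve of $Z$ we mean the quotient of the upper half plane $\HH$ by the Veech group of $Z$. If the saddle connections of $Z$ generate $\ZZ^2$, this group is the stabiliser of the origami in $\SL(2,\ZZ)$, see~\cite{HL}. Hardness is understood with respect to polynomial-time Turing reductions.

\section{An action of the modular group on weighted graphs}\label{s.graphs}

\subsection{The permutations $r$ and $s$}

Let $n=3k+1$ with $k\geq3$, and let $V=\{0,1,\dots,3k\}$. Consider the permutations
\begin{align*}
r&=(1,2,3)(4,5,6)\cdots(3k-2,3k-1,3k),\\
s&=(0,1)(3,4)\cdots(3k-3,3k-2).
\end{align*}
Define $\rho:\Gamma\to S_n$ by $\rho(R)=r$ and $\rho(S)=s$, and put $t=rs=\rho(T)$.

\begin{lemma}\label{l.An}
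The permutation $t$ is an $n$-cycle, and $\rho(\Gamma_2)$ contains $A_n$.
\end{lemma}

\begin{proof}
A direct computation gives
\begin{align*}
t&=(0,\ 2,3,\ 5,6,\ \dots,\ 3k-1,3k,\ 3k-2,3k-5,\dots,4,1),\\
r^{-1}srs&=(0,1,3,4)\,(3k-4,3k)\prod_{j=3}^k(3j-2,3j-7,3j-3).
\end{align*}
The sixth power of the second permutation is $(0,3)(1,4)$. Relabel $V$ by $\ZZ/n$ along the cycle $t$, starting at the point $4$. Then $t$ is $i\mapsto i+1$, and this sixth power becomes $(0,1)(2,4)$. Its conjugate by $t^4$ is $(4,5)(6,8)$. The two supports meet in one point, so the commutator is a $3$-cycle, with support $\{2,4,5\}$.

A $3$-cycle preserves each block of a system of blocks of size at least two. So in such a system $4$ and $5=t(4)$ lie in one block, which is $t$-invariant and hence equal to $V$. Thus $\rho(\Gamma)$ is primitive, and it contains $A_n$ by Jordan's theorem. Finally, $\rho(\Gamma_2)$ is normal of index at most $6$ in $\rho(\Gamma)$, and $A_n$ is simple.
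\end{proof}

\subsection{Admissible weighted graphs}

Let $\Omega$ be the set of two-element subsets of $V$. A \emph{weighted graph} is a function $w:\Omega\to\ZZ_{\geq0}$. Its \emph{edges} are the pairs of positive weight, and its \emph{total weight} is $W=\sum_\omega w(\omega)$. The group $S_n$ acts on weighted graphs, and $\Aut(w)$ denotes the stabiliser of $w$. An edge is \emph{isolated} if it meets no other edge.

\begin{definition}\label{d.adm}
A weighted graph $w$ is \emph{admissible} if it vanishes on more than half of $\Omega$ and has two isolated edges of different weights. We then let $p$ be the least prime larger than $\max(n,W)$, and we put
$$\tilde w=w-\frac{W}{|\Omega|}\ \in\ \FF_p^\Omega .$$
\end{definition}

The function $\tilde w$ lies in the subspace $(\FF_p^\Omega)_0$ of functions with sum zero. An isolated edge gives a transposition in $\Aut(w)$. By Lemma~\ref{l.An}, the orbits of $\tilde w$ under $\Gamma_2$, $\Gamma$ and $S_n$ therefore coincide. Since $p>W$, the stabiliser of $\tilde w$ in $S_n$ is $\Aut(w)$.

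\begin{lemma}\label{l.span}
If $w$ is admissible, then the orbit of $\tilde w$ spans $(\FF_p^\Omega)_0$.
\end{lemma}

\begin{proof}
As $p>n$, the $S_n$-module $(\FF_p^\Omega)_0$ is the direct sum of the two non-isomorphic irreducible Specht modules of shapes $(n-1,1)$ and $(n-2,2)$, see~\cite{Ja}. The first consists of the functions $\{i,j\}\mapsto f(i)+f(j)$ with $\sum f=0$. The second consists of the functions whose sum over the pairs containing $i$ vanishes for every $i$. We must show that $\tilde w$ lies in neither.

Let $\{i,j\}$ and $\{i',j'\}$ be isolated edges of weights $a\neq a'$. Then
$$\tilde w\{i,j\}+\tilde w\{i',j'\}-\tilde w\{i,i'\}-\tilde w\{j,j'\}=a+a'\neq0$$
in $\FF_p$, which excludes the first summand. The sums of $\tilde w$ at $i$ and at $i'$ differ by $a-a'\neq0$, which excludes the second.
\end{proof}

\subsection{The curve $C$ and the set $\OO_w$}

Let $\Gamma$ act diagonally on $\Omega\times\HH$, and put
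$$C^*=\Gamma_2\backslash(\Omega\times\HH).$$
By Lemma~\ref{l.An}, this is a connected unramified covering of the thrice-punctured sphere $\Gamma_2\backslash\HH$, of degree $|\Omega|$. Let $C$ be the closed Riemann surface obtained by filling in its cusps. The rule $\gamma[\omega,\tau]=[\gamma\omega,\gamma\tau]$ defines an action of $\Gamma$ on $C$, which factors through $\Gamma/\Gamma_2\cong S_3$.

For $\tau\in\HH$, the points $[\omega,\tau]$, $\omega\in\Omega$, are distinct and form a fibre $M_\tau$ of the covering. We have an exact sequence
$$0\to H_1(C;\FF_p)\to H_1(C,M_\tau;\FF_p)\xrightarrow{\ \partial\ }(\FF_p^\Omega)_0\to0 .$$
Given a path from $\tau$ to $\tau'$, let $a_\omega(\tau,\tau')$ be its image under $[\omega,\cdot\,]$. The map
\begin{equation}\label{e.transport}
\xi\ \longmapsto\ \xi+\sum_{\omega}\partial\xi(\omega)\,a_\omega(\tau,\tau')
\end{equation}
identifies the sequences for $\tau$ and $\tau'$, independently of the path. We write $K$ for the common middle term. An element $\gamma\in\Gamma$ maps $(C,M_\tau)$ to $(C,M_{\gamma\tau})$ compatibly with~\eqref{e.transport}. So $\Gamma$ acts linearly on $K$, and the sequence is equivariant.

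If $\gamma\in\Gamma_2$, then $\gamma$ is the identity on $C$. If moreover $\gamma$ fixes $\partial\xi$, then~\eqref{e.transport} gives
\begin{equation}\label{e.push}
\xi-\gamma\xi=\sum_\omega\partial\xi(\omega)\,a_\omega(\tau,\gamma\tau)\ \in\ H_1(C;\FF_p).
\end{equation}

\begin{definition}
For admissible $w$, let $\OO_w=\{\xi\in K:\partial\xi\in S_n\cdot\tilde w\}$.
\end{definition}

\begin{proposition}\label{p.transitive}
The group $\Gamma$ acts transitively on $\OO_w$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the stabiliser of $\tilde w$ in $\Gamma_2$. Since $\Gamma_2$ is transitive on $S_n\cdot\tilde w$, it suffices to show that $\Delta$ is transitive on $\partial^{-1}(\tilde w)$. Consider the linear map
$$\Phi:H_1(\Delta\backslash\HH;\FF_p)\to H_1(C^*;\FF_p),\qquad [\gamma]\mapsto\sum_\omega\tilde w(\omega)\,a_\omega(\tau,\gamma\tau).$$
By~\eqref{e.push}, we have to prove that its image surjects onto $H_1(C;\FF_p)$.

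The homology of a finite unramified covering of $\Gamma_2\backslash\HH$ is the homology of $\Gamma_2$ with coefficients in the corresponding permutation module. In these terms, $\Phi$ is induced by the map of $\Gamma_2$-modules
$$\phi:\FF_p[\Gamma_2/\Delta]\to\FF_p^\Omega,\qquad\gamma\Delta\mapsto\gamma\tilde w .$$
By Lemma~\ref{l.span}, the image of $\phi$ is $(\FF_p^\Omega)_0$. Both modules factor through $\rho(\Gamma_2)$, whose order is prime to $p$. So $\phi$ has an equivariant section over its image, and the image of $\Phi$ is the first summand of
$$H_1(C^*;\FF_p)=H_1\big(\Gamma_2;(\FF_p^\Omega)_0\big)\oplus H_1(\Gamma_2;\FF_p).$$
The second summand comes from the constant functions. It is spanned by the full preimages of small loops around the three cusps of $\Gamma_2\backslash\HH$, and these are null-homologous in $C$. As $H_1(C^*;\FF_p)$ surjects onto $H_1(C;\FF_p)$, so does the first summand.
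\end{proof}

For $\gamma\in\Gamma$, let $\delta(\gamma)$ be the dimension of the subspace of $H_1(C;\FF_p)$ fixed by $\gamma$. The Farey tessellation divides $C$ into $2|\Omega|$ triangles permuted by $\Gamma$, so $\delta(\gamma)$ can be computed in polynomial time by linear algebra. For $u\in S_n$, let $z(u)$ be the order of its centraliser in $S_n$, and let $N_w(u)$ be the number of elements of $\Aut(w)$ with the cycle type of $u$.

\begin{lemma}\label{l.fix}
The element $T^{2n}$ acts trivially on $K$. If $\gamma$ is $S$, $R$ or a power of $T$, then its number of fixed points in $\OO_w$ is
\begin{equation}\label{e.fix}
\Fix(\gamma)=p^{\delta(\gamma)}\;\frac{z(\rho(\gamma))\,N_w(\rho(\gamma))}{|\Aut(w)|}.
\end{equation}
\end{lemma}

\begin{proof}
The element $T^{2n}$ lies in $\Gamma_2$ and acts trivially on $\Omega$. For $\im\tau>1$, the horizontal arcs $a_\omega(\tau,\tau+2n)$ are closed loops in discs around the cusps of $C$. The first claim follows from~\eqref{e.push}.

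Thus each of the listed elements acts on $K$ with order prime to $p$. If $\gamma$ preserves a fibre of $\partial$, then averaging over $\langle\gamma\rangle$ gives a fixed point in that fibre, and the fibre contains exactly $p^{\delta(\gamma)}$ fixed points. It remains to count the fixed points of $u=\rho(\gamma)$ in $S_n/\Aut(w)$. There are $z(u)N_w(u)$ permutations $v$ with $v^{-1}uv\in\Aut(w)$, and each coset contains $|\Aut(w)|$ permutations.
\end{proof}

\section{Square-tiled surfaces attached to weighted graphs}\label{s.origamis}

\subsection{The origami $Z(\xi)$}

For $\tau\in\HH$, let $E_\tau=\CC/(2\ZZ+2\tau\ZZ)$. Let $x_\tau:E_\tau\to\PP$ be the even function of degree two with
$$x_\tau(1)=0,\qquad x_\tau(1+\tau)=1,\qquad x_\tau(\tau)=\infty .$$
Its fourth branch value $\Lambda(\tau)=x_\tau(0)$ is a Legendre modular function, and it identifies $\Gamma_2\backslash\HH$ with $\PP\setminus\{0,1,\infty\}$. We obtain a Belyi map
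$$\beta:C\to\PP,\qquad[\omega,\tau]\mapsto\Lambda(\tau).$$
Its ramification indices over $0$, $1$ and $\infty$ are lengths of orbits of conjugates of $t^2$ on $\Omega$. They divide $n$, and they are at least $n/4>2$.

Let $\xi\in K$ with $\partial\xi\neq0$. The intersection number with $\xi$ defines a connected cyclic covering $D_\tau(\xi)\to C$ of degree $p$. It is unramified outside $M_\tau$, and with the appropriate sign convention its local monodromy at $[\omega,\tau]$ is $\partial\xi(\omega)$. Consider the normalised fibre products
$$Y_\tau=E_\tau\times_{\PP}C,\qquad Z_\tau(\xi)=E_\tau\times_{\PP}D_\tau(\xi).$$
The ramification indices of $C$ and $D_\tau(\xi)$ over $\Lambda(\tau)$ are odd. So neither covering of $\PP$ factors through the double covering $x_\tau$, and both fibre products are connected. The composition
\begin{equation}\label{e.tower}
Z_\tau(\xi)\longrightarrow Y_\tau\longrightarrow E_\tau\longrightarrow\CC/(\ZZ+\tau\ZZ)
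\end{equation}
has degree $4p|\Omega|$ and is branched only over the origin.

\begin{definition}\label{d.Z}
Let $Z(\xi)$ be the origami with $2pn(n-1)$ squares obtained by reading~\eqref{e.tower} in the basis $(1,\tau)$. For admissible $w$, we write $Z_w$ for $Z(\xi)$ with any choice of $\xi\in\partial^{-1}(\tilde w)$.
\end{definition}

The coverings~\eqref{e.tower} vary continuously with $\tau$, so $Z(\xi)$ does not depend on $\tau$. Since the ramification indices of $\beta$ exceed $2$, all points over $1$, $\tau$, $1+\tau\in E_\tau$ are cone points. Hence $Z(\xi)$ has saddle connections with holonomy $(1,0)$ and $(0,1)$, and its Veech group is its stabiliser in $\SL(2,\ZZ)$. For given $n$ and $p$, its stratum depends only on the number of non-zero values of $\partial\xi$.

\begin{lemma}\label{l.equiv}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\ZZ)$, put $\gamma^\sharp=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$. Then $Z(\gamma\xi)=\gamma^\sharp\cdot Z(\xi)$.
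\end{lemma}

\begin{proof}
Division by $c\tau+d$ is an isomorphism $\varphi:E_\tau\to E_{\gamma\tau}$. It fixes the origin and permutes the three labelled half periods according to $\gamma$ modulo $2$. So $x_{\gamma\tau}\circ\varphi=m\circ x_\tau$, where $m$ is a M\"obius map that permutes $0,1,\infty$ and is independent of $\tau$. Evaluating at the origin gives $\Lambda\circ\gamma=m\circ\Lambda$, and thus $\beta\circ\gamma=m\circ\beta$.

By the definition of $\gamma\xi$, the automorphism $\gamma$ of $C$ lifts to an isomorphism $D_\tau(\xi)\to D_{\gamma\tau}(\gamma\xi)$. Together with $\varphi$, this gives an isomorphism $Z_\tau(\xi)\to Z_{\gamma\tau}(\gamma\xi)$ over $\varphi$. Hence $Z(\gamma\xi)$ is the covering~\eqref{e.tower} read in the basis $(c\tau+d,a\tau+b)$. The corresponding change of coordinates is $\gamma^\sharp$.
\end{proof}

\subsection{The orbit of $Z_w$}

\begin{lemma}\label{l.descend}
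If $Z(\xi)$ and $Z(\xi')$ are isomorphic origamis, then $\xi'=\mu\xi$ for some $\mu\in\FF_p^\times$.
\end{lemma}

\begin{proof}
We fix $\tau$ and drop it from the notation. The fundamental group $F_2$ of the punctured torus acts transitively on the squares of $Z(\xi)$ and of $Y$. Let $\kappa\in F_2$ be a loop around the puncture, and let $J$ be the normal closure of $\kappa^n$.

All ramification indices of $Y$ over the torus divide $n$, so $J$ acts trivially on the squares of $Y$. It acts non-trivially on those of $Z(\xi)$, which has a point of ramification index $p>n$. Since $J$ is normal, its orbits have a common size. They partition the fibres of $Z(\xi)\to Y$, which have prime size, so they are these fibres. The same holds for $\xi'$. Therefore an isomorphism $Z(\xi)\to Z(\xi')$ descends to an automorphism $\theta$ of the origami $Y$.

The last map in~\eqref{e.tower} is a normal covering, so $\theta$ covers a translation of $E$. Moreover, $\theta$ maps the branch locus of $Z(\xi)\to Y$ to that of $Z(\xi')\to Y$. Both loci are non-empty and lie over $0\in E$. So the translation is trivial, and $\theta$ is a deck transformation of $Y\to E$.

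The fundamental group of $E$ minus its four half periods has index two in $\pi_1(\PP\setminus\{0,1,\infty,\Lambda\})$. The other coset contains a loop around $\Lambda$, which has trivial monodromy for $\beta$. Hence $Y\to E$ has the same monodromy group as $\beta$, namely $\rho(\Gamma_2)$ acting on $\Omega$. By Lemma~\ref{l.An}, the stabiliser of a pair fixes no other pair. So $\theta$ is the identity.

Thus the two cyclic coverings of $Y$ are isomorphic. This means that the classes in $H^1(C^*\setminus M;\FF_p)$ defined by $\xi$ and $\xi'$ become proportional on the double covering given by $Y$. As $p$ is odd, they are proportional, and so are $\xi$ and $\xi'$ by duality.
\end{proof}

\begin{proposition}\label{p.orbit}
Let $w$ be admissible.
\begin{enumerate}
\item[i)] The map $\xi\mapsto Z(\xi)$ is a bijection from $\OO_w$ to the $\SL(2,\ZZ)$-orbit of $Z_w$. The size of this orbit is $d=p^{\delta(1)}\,n!/|\Aut(w)|$.
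\item[ii)] Let $w'$ be an admissible weighted graph on $V$ with the same total weight. Then $Z_w$ and $Z_{w'}$ lie in the same orbit if and only if $w'\in S_n\cdot w$.
\item[iii)] With $\Fix$ as in~\eqref{e.fix}, the Teichm\"uller curve of $Z_w$ has $e_2=\Fix(S)$ orbifold points of order $2$ and $e_3=\Fix(R)$ of order $3$. Its number of cusps and its genus are
$$e_\infty=\frac1{2n}\sum_{i=0}^{2n-1}\Fix(T^i)\qquad\text{and}\qquad 1+\frac d{12}-\frac{e_2}4-\frac{e_3}3-\frac{e_\infty}2 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{p.transitive} and Lemma~\ref{l.equiv}, the image of $\OO_w$ is the orbit of $Z_w$. Let $w'$ be as in ii), possibly equal to $w$, and suppose that $Z(\xi)\cong Z(\xi')$ with $\xi\in\OO_w$ and $\xi'\in\OO_{w'}$. Then $\xi'=\mu\xi$ by Lemma~\ref{l.descend}. Each of $\partial\xi$ and $\partial\xi'$ takes the non-zero value $-W/|\Omega|$ on more than half of $\Omega$. They do so at a common point, so $\mu=1$. This proves i) and ii).

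The automorphism $\gamma\mapsto\gamma^\sharp$ is induced by the reflection $\tau\mapsto-\bar\tau$. So the Teichm\"uller curve is the mirror image of the quotient of $\HH$ by the stabiliser in $\Gamma$ of a point of $\OO_w$. Its orbifold points correspond to the fixed points of $S$ and $R$ in $\OO_w$, and its cusps to the orbits of $T$. Now iii) follows from Lemma~\ref{l.fix}, Burnside's lemma and the Riemann--Hurwitz formula.
\end{proof}

\subsection{The sum of the Lyapunov exponents of $Z_w$}

For an origami $Z$ in the stratum $\mathcal H(m_1,\dots,m_l)$, put
$$\kappa(Z)=\frac1{12}\sum_{i=1}^l\frac{m_i(m_i+2)}{m_i+1},\qquad h(Z)=\sum_{c}\frac1{|c|},$$
where $c$ runs through the cycles of the horizontal permutation. We use the formula of Eskin, Kontsevich and Zorich~\cite{EKZ1}:
\begin{equation}\label{e.EKZ}
L(Z)=\kappa(Z)+\frac1{|\SL(2,\ZZ)\cdot Z|}\sum_{Z'\in\SL(2,\ZZ)\cdot Z}h(Z').
\end{equation}
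The term $\kappa(Z)$ is read off from the commutator of the two permutations.

\begin{lemma}\label{l.cylinders}
The number $h(Z(\xi))$ is a sum over the orbits $o$ of $t^2$ on $\Omega$. An orbit contributes $p/|o|$ if $\sum_{\omega\in o}\partial\xi(\omega)=0$, and $1/(p|o|)$ otherwise.
\end{lemma}

\begin{proof}
Write $y=\im\tau$, and let $B$ be the image under $x_\tau$ of the strip $|\im\zeta|\leq y/2$. This is a closed topological disc containing $0$ and $\Lambda(\tau)$. It is separated from $1$ and $\infty$ by the image of the strip $y/2<\im\zeta<y$, an annulus of modulus $y/4$. So $B$ shrinks to $0$ as $y\to\infty$. Take $y>1$ so large that $B$ lies in the disc $U=\Lambda(\{\im>1\})\cup\{0\}$.

We have
$$\beta^{-1}(U\setminus\{0\})=\langle T^2\rangle\backslash\big(\Omega\times\{\im>1\}\big).$$
Hence $\beta^{-1}(B)$ consists of one disc $B_o$ for each orbit $o$. This disc has degree $|o|$ over $B$, and it contains $[\omega,\tau]$ exactly when $\omega\in o$. The monodromy of $D_\tau(\xi)\to C$ along its boundary is $\sum_{\omega\in o}\partial\xi(\omega)$. If this vanishes, the boundary lifts to $p$ circles of degree $|o|$ over $\partial B$. Otherwise it lifts to one circle of degree $p|o|$.

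The cycles of the horizontal permutation are the components of the preimage in $Z_\tau(\xi)$ of the circle $\im\zeta=y/2$ in $\CC/(\ZZ+\tau\ZZ)$. In $E_\tau$ this circle lifts to two circles of length $2$, and $x_\tau$ maps each of them homeomorphically onto $\partial B$. So each circle of degree $e$ over $\partial B$ in $D_\tau(\xi)$ gives two cycles of length $2e$. Together they contribute $1/e$.
\end{proof}

\begin{proposition}\label{p.Lyapunov}
Let $w$ be admissible. Suppose that $n$ is prime and that $2W/(n-1)$ is an integer. Let $P$ be the proportion of Hamiltonian cycles of the complete graph on $V$ whose weight is $2W/(n-1)$. Then
$$L(Z_w)=\kappa(Z_w)+\frac{n-1}{2n}\left(\frac1p+\Big(p-\frac1p\Big)P\right).$$
\end{proposition}

\begin{proof}
As $n$ is an odd prime, $t^2$ has $(n-1)/2$ orbits on $\Omega$, and each is the set of $n$ edges of a Hamiltonian cycle. The sum of $\tilde w$ over a Hamiltonian cycle is its weight minus $2W/(n-1)$. Both of these integers lie in $[0,W]$, so the sum vanishes in $\FF_p$ exactly when they are equal.

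Let $\xi$ be uniformly distributed in $\OO_w$. Then $\partial\xi$ is uniformly distributed in $S_n\cdot\tilde w$. Since $S_n$ is transitive on Hamiltonian cycles, the sum of $\partial\xi$ over a given orbit of $t^2$ vanishes with probability $P$. The claim follows from Lemma~\ref{l.cylinders}, Proposition~\ref{p.orbit}~i) and~\eqref{e.EKZ}.
\end{proof}

\section{Proof of Theorem~\ref{t.A}}\label{s.proof}

Throughout this section, $G$ is a simple graph with $\nu\geq2$ vertices and $\varepsilon\geq1$ edges. In each reduction, $n$ and $W$ are bounded by a polynomial in $\nu$. So is $p$, and $Z_w$ can be computed from $G$ in polynomial time by Appendix~\ref{a.A}.

\begin{proof}[Proof of Theorem~\ref{t.A}~i)]
Computing the number $H(G)$ of undirected Hamiltonian paths of $G$ is $\sharpP$-hard~\cite{LOT}. Let $n$ be a prime with $n\equiv1\pmod 3$ and $n\geq2\nu+10$. By the prime number theorem in arithmetic progressions we can take $n=O(\nu)$.

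Give the edges of $G$ weight $1$. Add two isolated edges of weights
$$\nu\qquad\text{and}\qquad\tfrac12(\nu-1)(n-1)-\varepsilon-\nu ,$$
and add isolated vertices until there are $n$ vertices. Since $\varepsilon\leq\nu(\nu-1)/2$, the second weight is at least $\frac12(\nu-1)(\nu+9)-\nu>\nu$. The resulting weighted graph $w$ is admissible, and $2W/(n-1)=\nu-1$.

A Hamiltonian cycle of weight $\nu-1$ avoids the two added edges and contains exactly $\nu-1$ edges of $G$. These edges form a disjoint union of paths on $\nu$ vertices, hence a Hamiltonian path of $G$. Conversely, each Hamiltonian path of $G$ lies in $(n-\nu)!$ of the $(n-1)!/2$ Hamiltonian cycles on $V$, and these all have weight $\nu-1$. Proposition~\ref{p.Lyapunov} gives
\begin{equation}\label{e.Ham}
L(Z_w)=\kappa(Z_w)+\frac{n-1}{2np}+\frac{n-1}{n}\Big(p-\frac1p\Big)\frac{(n-\nu)!}{(n-1)!}\;H(G).
\end{equation}
So $H(G)$ is obtained from $L(Z_w)$ in polynomial time.
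\end{proof}

For part ii) we need weighted graphs whose fixed-point-free automorphisms are hard to count. That the existence of such an automorphism is an $\mathrm{NP}$-complete problem is due to A.~Lubiw~\cite{Lu}. We also need to know the automorphism group, so we give a construction, in the style of the parity gadgets of~\cite{CFI}. Let $\chi(G)$ be the number of proper $3$-colourings of $G$.

\begin{lemma}\label{l.gadget}
For $j\in\{2,3,4\}$, one can construct in polynomial time a weighted graph $w_0$ on $m=4\nu+20\varepsilon+2j$ vertices with the following properties:
\begin{enumerate}
\item[i)] It has at most $3m$ edges, of weight $O(m)$, among them two isolated edges of different weights.
\item[ii)] $\Aut(w_0)\cong(\ZZ/2)^{2\nu+j}$.
\item[iii)] Exactly $\chi(G)$ of its automorphisms have no fixed vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex or edge $\alpha$ of $G$, take a copy $X_\alpha$ of $\FF_2^2$. Join distinct points $a,b\in X_\alpha$ by an edge whose weight is at least $2$ and depends injectively on the pair $(\alpha,a+b)$. For each edge $e=\{v,v'\}$ of $G$ and each $(a,b)\in X_v\times X_{v'}$, add a vertex and join it with weight $1$ to $a\in X_v$, $b\in X_{v'}$ and $a+b\in X_e$. Finally add $j$ isolated edges with new, distinct weights. There are $6\nu+54\varepsilon+j\leq3m$ edges, and i) holds if we use consecutive integers as weights.

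An automorphism preserves each $X_\alpha$ and the sums of pairs of its points. So it acts on $X_\alpha$ as a translation by some $u_\alpha\in\FF_2^2$. A family of translations extends to the added vertices if and only if $u_e=u_v+u_{v'}$ for every edge $e=\{v,v'\}$, and the extension is then unique. The $j$ isolated edges can be reversed independently. This proves ii).

There is no fixed vertex exactly when all $j$ isolated edges are reversed and all $u_\alpha$ are non-zero. The latter says that $v\mapsto u_v$ is a proper colouring of $G$ by the three non-zero elements of $\FF_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}~ii)]
Computing $\chi(G)$ is $\sharpP$-hard~\cite{Li}, and deciding whether $\chi(G)>0$ is $\mathrm{NP}$-complete~\cite{GJ}. We use two weighted graphs $w$. Each has $n\geq32$ vertices and at most $3n$ edges, and is therefore admissible. Each has $\Aut(w)\cong(\ZZ/2)^{2\nu+j}$. In particular $N_w(r)=0$, and $N_w(t^i)=0$ unless $t^i$ is the identity or a fixed-point-free involution.

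First, take $j=2$ and $k=m/2$. Add to $w_0$ a disjoint path with $k+1$ vertices whose edges have new, distinct weights. Every automorphism of the resulting graph $w$ on $n=3k+1$ vertices fixes this path pointwise. So $N_w(t^i)=0$ whenever $t^i\neq1$. The involution $s$ moves exactly $2k=m$ points, so $N_w(s)=\chi(G)$. By Proposition~\ref{p.orbit}, the numbers $d$ and $e_\infty$ can be computed in polynomial time, and
$$e_3=0,\qquad e_2=\frac{p^{\delta(S)}z(s)}{2^{2\nu+2}}\;\chi(G).$$
Thus $\chi(G)$ can be recovered from the number of orbifold points, and also from the genus. The projective Veech group has torsion if and only if $\chi(G)>0$.

Second, choose $j$ so that $m\equiv1\pmod3$, and take $w=w_0$ and $n=m$. Now $n$ is even and $N_w(t^{n/2})=\chi(G)$. Proposition~\ref{p.orbit} gives
$$2n\cdot2^{2\nu+j}\,e_\infty=n!\,\big(p^{\delta(1)}+p^{\delta(T^n)}\big)+z(t^{n/2})\big(p^{\delta(T^{n/2})}+p^{\delta(T^{3n/2})}\big)\chi(G).$$
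So $\chi(G)$ can be recovered from the number of cusps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}~iii)]
Give the edges of $G$ weight $1$, add two isolated edges of weights $2$ and $3$, and add isolated vertices until there are $n=3\nu+10$ vertices. The result $w(G)$ is admissible.

Let $G'$ have the same numbers of vertices and edges as $G$. Then $w(G)$ and $w(G')$ take each value equally often, so $Z_{w(G)}$ and $Z_{w(G')}$ have the same number of squares and lie in the same stratum. By Proposition~\ref{p.orbit}~ii), they lie in the same orbit if and only if $G\cong G'$.

By Proposition~\ref{p.orbit}~i), the size of the orbit determines $|\Aut(w(G))|$. If $G$ has $i$ isolated vertices, this order is
$$4\,|\Aut(G)|\;\frac{(n-\nu-4+i)!}{i!}.$$
So the size of the orbit determines $|\Aut(G)|$, and graph isomorphism reduces to computing this number~\cite{Ma}.
\end{proof}

Formula~\eqref{e.Ham} has a consequence which needs no assumption from complexity theory.

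\begin{corollary}\label{c.close}
There is $c>0$ such that, for infinitely many $N$, there are origamis $Z$ and $Z'$ with $N$ squares in the same stratum satisfying
$$0<L(Z)-L(Z')<\exp(-cN^{1/4}\log N).$$
\end{corollary}

\begin{proof}
Let $n\equiv1\pmod3$ be a large prime and $\nu=(n-11)/2$. Apply the construction in the proof of part i) to the path and to the star on $\nu$ vertices. They have the same number of edges, and they have one and no Hamiltonian path respectively. We have $p\leq n^2$ and $N\leq2n^4$. By~\eqref{e.Ham}, the difference of the two sums is positive and at most $n^2(n/2)^{1-\nu}$.
\end{proof}

Two branched coverings $f$ and $f'$ of the sphere are \emph{topologically equivalent} if $\psi\circ f=f'\circ\psi'$ for some orientation preserving homeomorphisms $\psi$ and $\psi'$. For connected coverings with three branch points, given by their monodromy, this can be decided in polynomial time by testing six simultaneous conjugacies. One more branch point changes the situation.

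\begin{corollary}\label{c.Hurwitz}
Graph isomorphism reduces in polynomial time to topological equivalence of connected coverings of the sphere with four branch points.
\end{corollary}

\begin{proof}
Let $G$ and $G'$ be as in the proof of part iii), and choose $\xi\in\OO_{w(G)}$ and $\xi'\in\OO_{w(G')}$. Consider the coverings $D_\tau(\xi)\to\PP$ and $D_\tau(\xi')\to\PP$. Their topological types do not depend on $\tau$.

If $G\cong G'$, then $\xi'=\gamma\xi$ for some $\gamma$ by Proposition~\ref{p.transitive}. The proof of Lemma~\ref{l.equiv} gives an equivalence between $D_\tau(\xi)$ and $D_{\gamma\tau}(\xi')$.

Conversely, the homeomorphism $\psi$ of an equivalence permutes the four branch points. It fixes $\Lambda(\tau)$, the only one over which the ramification index $p$ occurs. A mapping class of the four-punctured sphere which fixes this puncture is induced by a linear map of $E_\tau$ in $\SL(2,\ZZ)$, see~\cite[Section~2.2]{FM}. Hence $Z(\xi)$ and $Z(\xi')$ lie in one orbit, and $G\cong G'$.
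\end{proof}

\appendix

\section{The permutations of the origami $Z_w$}\label{a.A}

We check that the two permutations of $Z_w$ can be computed in time polynomial in $n$ and $p$.

Fix $\tau$ once and for all, and a base point close to $\Lambda(\tau)$. Fix standard generators of $\pi_1(\PP\setminus\{0,1,\infty,\Lambda(\tau)\})$ with product $1$, one for each puncture $q$, where the generator for $\Lambda(\tau)$ is a small loop. Label by $\omega$ the sheet of $\beta$ close to $[\omega,\tau]$. The generators then act on $\Omega$ by permutations $g_q$ which are fixed words in $r$ and $s$, independent of $n$, and $g_{\Lambda(\tau)}=1$.

A covering $D_\tau(\xi)$ with $\partial\xi=\tilde w$ is described by four permutations of $\Omega\times\FF_p$ of the form
$$(\omega,a)\longmapsto\big(g_q\omega,\ a+f_q(\omega)\big),$$
subject to three conditions:
\begin{itemize}
\item their product is the identity;
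\item $f_{\Lambda(\tau)}=\tilde w$;
\item for $q\in\{0,1,\infty\}$, the sum of $f_q$ over each cycle of $g_q$ is zero.
\end{itemize}
This is a linear system over $\FF_p$ in $4|\Omega|$ unknowns. It has a solution because $\partial$ is onto $(\FF_p^\Omega)_0$, and Gaussian elimination finds one. This gives the covering used in Corollary~\ref{c.Hurwitz}.

To obtain $Z(\xi)$, restrict this permutation action to the subgroup of index two defined by $x_\tau$, and then induce along the inclusion of index four defined by $E_\tau\to\CC/(\ZZ+\tau\ZZ)$. Neither step depends on the input, so each amounts to evaluating a fixed list of words in the four permutations.

\end{document}
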